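\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open problem}

\begin{document}

\title{Rates of convergence for the critical values of\\
$k$-fractal and Mandelbrot percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho_N$ be the critical density of either $k$-fractal percolation or
Mandelbrot fractal percolation, with $N^d$ subcubes at each step. It is known
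that $\rho_N$ tends to the site percolation threshold $p_c(d)$ of a
$d$-dimensional lattice. We study the speed of this convergence.

For $d=2$ we prove that $N/\xi(\rho_N)=-\log(\rho_N-p_c(2))+O(\log\log N)$,
where $\xi$ is the correlation length of site percolation. In particular,
$\xi(\rho_N)$ is of order $N/\log N$. No assumption on critical exponents is
made. For every $d\geq3$ we prove that
$|\rho_N-p_c(d)|\leq\exp(-c\sqrt{\log N})$ for large $N$.
\end{abstract}

\section{Introduction}

Mandelbrot fractal percolation (MFP), which goes back to \cite{Man}, depends on
integers $N,d\geq2$ and a probability $p$. The cube $[0,1]^d$ is cut into $N^d$
congruent closed cubes, called its children, and each child survives
independently with probability $p$. The same rule is applied to every survivor,
and so on. If $D_p^n$ is the union of the survivors of side $N^{-n}$, the
object of interest is $D_p:=\bigcap_nD_p^n$. In \emph{$k$-fractal percolation},
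or the \emph{$k$-model}, every survivor has instead exactly $k$ surviving
children, chosen uniformly and independently for different cubes. This gives
sets $D_k^n$ and $D_k$.

A set \emph{crosses} the unit cube if one of its connected components meets
both faces $\{x_1=0\}$ and $\{x_1=1\}$. Write $\sigma(p,N,d)$ and
$\theta(k,N,d)$ for the probabilities that $D_p$ and $D_k$ do so, and put
\[
p_c(N,d):=\inf\{p:\sigma(p,N,d)>0\},\qquad
k_c(N,d):=\min\{k:\theta(k,N,d)>0\}.
\]
Throughout the paper, $\rho_N$ stands for either $k_c(N,d)/N^d$ or $p_c(N,d)$.
Every statement about $\rho_N$ holds for both choices.

Let $\IL^d$ be the graph on $\IZ^d$ in which two distinct sites are adjacent
when the corresponding unit cubes have at least an edge in common, and let
$p_c(d)$ be its site percolation threshold. Thus $\IL^2$ is the square lattice.
It is known that
\begin{equation}\label{limit}
\lim_{N\to\infty}\rho_N=p_c(d).
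\end{equation}
For the MFP model this is due to Chayes and Chayes \cite{CC} when $d=2$ and to
Falconer and Grimmett \cite{FG} in general. For the $k$-model it is Theorem 1.1
of Broman, van de Brug, Camia, Joosten and Meester \cite{BBCJM}. Our results
concern the speed of convergence in \eqref{limit}.

\subsection{Two dimensions}

Color the sites of $\IZ^2$ independently, black with probability $p$ and white
otherwise, and call the resulting law $P_p$. A \emph{$*$-path} may take
diagonal as well as nearest-neighbor steps. For $p_c(2)<p<1$ the
\emph{correlation length} $\xi(p)\in(0,\infty)$ is given by
\[
\frac1{\xi(p)}:=-\lim_{n\to\infty}\frac1n\log
P_p(\text{a white $*$-path joins $0$ to the boundary of }[-n,n]^2).
\]

\begin{theorem}\label{thm plane}
Let $d=2$. Then $\rho_N>p_c(2)$ for large $N$, and
\[
\frac{N}{\xi(\rho_N)}=\log\frac1{\rho_N-p_c(2)}+O(\log\log N).
\]
Both sides are of order $\log N$. In particular,
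$\xi(\rho_N)\asymp N/\log N$.
\end{theorem}

\begin{remark}
The closest earlier result is due to Broman and Camia \cite{BC}. Assuming that
the correlation length exponent $\nu$ exists, they found $p_c(N,2)-p_c(2)$ up
to a logarithmic factor, so that it equals $N^{-1/\nu+o(1)}$. Theorem
\ref{thm plane} needs no such assumption, covers the $k$-model, and determines
both the logarithmic factor and the leading constant. Indeed, if
$\xi(p)\sim A(p-p_c(2))^{-\nu}$, as is expected with $\nu=4/3$, then it yields
\[
\rho_N-p_c(2)\sim\Big(\frac{A\log N}{\nu N}\Big)^{1/\nu}.
\]
\end{remark}

\subsection{Higher dimensions}

For $d\geq3$ we know of no earlier rate in \eqref{limit} for either model. Set
\[
\eta_N:=\sqrt{dN^{-d}\log N}.
\]

\begin{theorem}\label{thm space}
For every $d\geq3$ there is $c>0$ such that, for large $N$,
\[
-2\eta_N\leq\rho_N-p_c(d)\leq\exp(-c\sqrt{\log N}).
\]
Moreover, $\theta(k,N,d)$ and $\sigma(p,N,d)$ are at least $1-2/N$ when
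$k/N^d$, respectively $p$, is at least $p_c(d)+\exp(-c\sqrt{\log N})$.
\end{theorem}

\begin{remark}
The proof needs a block argument at density $p_c(d)+\epsilon$. Blocks of size
$\exp(C\epsilon^{-2})$, as in \cite{DKT}, could only give a negative power of
$\log N$. We reach blocks of polynomial size by adapting the method with which
Feng \cite{Feng} recently proved polynomial one-arm decay for critical bond
percolation. That method builds on the approach of Kozma and Nitzan \cite{KNi}.
We need it for sites, on $\IL^d$ and above the critical point, so we give full
proofs.
\end{remark}

\begin{openproblem}
We expect that $\rho_N-p_c(d)\leq N^{-c}$ for $d\geq3$, but we have not proved
this. The only loss in our argument that is not polynomial occurs in Lemma
\ref{lem corner}, which connects two sites of a cube of side $m$ without
leaving the cube. Can its bound be improved to $m^{-C}$? If so, Section
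\ref{sec space} gives the power law with no other change than the choice of
$\epsilon$.
\end{openproblem}

In Section \ref{sec pre} we fix notation and compare the two models. Theorem
\ref{thm plane} is proved in Section \ref{sec plane} and Theorem
\ref{thm space} in Section \ref{sec space}. These two sections can be read
independently.

\section{Preliminaries}\label{sec pre}

Distances and diameters refer to the supremum norm $\|\cdot\|$, and $|\cdot|$
is the Euclidean norm. Let $\Lambda_r(x)$ and $\partial\Lambda_r(x)$ be the
sets of sites at distance at most $r$, respectively exactly $r$, from $x$. We
omit $x$ when it is the origin, and write $B_N:=\{1,\ldots,N\}^d$. Positive
constants $c,C$ depend only on $d$ and may change from line to line. For the
FKG and BK inequalities and Russo's formula we refer to \cite{Gri}.

The cubes of side $N^{-n}$ in the subdivision are said to have \emph{level}
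$n$. Color all cubes of positive level independently, black with probability
$p$ and white otherwise. Then $D_p^n$ consists of the level-$n$ cubes that lie
in no white cube of level at most $n$. Given $k$, call a cube \emph{crowded} if
it has more than $k$ black children. By Hoeffding's inequality,
\begin{equation}\label{crowded}
\IP(\text{a given cube is crowded})\leq N^{-2d}
\quad\text{if }k\geq(p+\eta_N)N^d.
\end{equation}
We realize the $k$-model on the same space. In a crowded cube we select $k$
children uniformly. In any other cube we select the black children and add
uniformly chosen ones until there are $k$.

A level-$n$ cube of $D^n_p$ is \emph{safe} if none of its ancestors is crowded.
Such a cube also belongs to $D_k^n$. A decreasing intersection of compact
crossing sets is again crossing, so
\begin{equation}\label{safe}
\min\{\sigma(p,N,d),\theta(k,N,d)\}\geq
\inf_n\IP(\text{the safe level-$n$ cubes cross }[0,1]^d).
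\end{equation}
In the other direction we use the coupling of \cite[Section 3.1]{BBCJM}, with
explicit parameters.

\begin{lemma}\label{lem compare}
We have $p_c(N,d)\leq k_c(N,d)/N^d+2\eta_N$.
\end{lemma}

\begin{proof}
Let $k=k_c(N,d)$ and $p=k/N^d+2\eta_N$. We may assume $p<1$. Every cube is
\emph{$0$-rich}, and a cube is \emph{$(j+1)$-rich} if it has at least $k$ black
$j$-rich children. If the probability of being $j$-rich is at least $1-\eta_N$,
then each child is black and $j$-rich with probability at least $k/N^d+\eta_N$.
By Hoeffding's inequality, the probability of being $(j+1)$-rich is then at
least $1-N^{-2d}\geq1-\eta_N$. So with positive probability the unit cube is
\emph{rich}, that is, $j$-rich for all $j$.

Condition on this event. The set of black rich children has at least $k$
elements and its law is invariant under permutations. Given this set, the
processes inside its members are independent copies of the conditioned process.
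Selecting $k$ members uniformly and iterating, we find a copy of $D_k$ inside
$D_p$. Hence $\sigma(p,N,d)>0$.
\end{proof}

\section{Proofs of the two-dimensional results}\label{sec plane}

In this section $d=2$ and $p_c:=p_c(2)$. White paths are $*$-paths and black
paths are nearest-neighbor paths. Define
\begin{align*}
h_N(p)&:=P_p(\text{a white path crosses $B_N$ from left to right}),\\
g_N(p)&:=P_p(\Lambda_{3N}\text{ contains a white path of diameter at least }N-2).
\end{align*}
We show that all finer levels together act on a given level like a decrease of
the density, by an amount between $ch_N$ and $Cg_N$. The subcritical and
supercritical halves of this statement are as follows.

\begin{theorem}\label{thm sub}
There is $c>0$ such that, for all $N$ and $s\in[p_c,p_c+c]$,
\[
\rho_N\geq\min\{s,\ p_c+ch_N(s)\}-2\eta_N.
\]
\end{theorem}

\begin{theorem}\label{thm super}
There are $c,C>0$ such that, for large $N$ and all $s\in[p_c,p_c+c]$ with
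$g_N(s)\leq c$,
\[
\rho_N\leq s+Cg_N(s)+2\eta_N.
\]
\end{theorem}

We prove these in Sections \ref{sec sub} and \ref{sec super}, and deduce
Theorem \ref{thm plane} in Section \ref{sec deduce}.

\subsection{Proof of Theorem \ref{thm sub}}\label{sec sub}

A black square between two white ones cannot be traversed if its children
contain a white path joining them. This is a diminishment of site percolation,
which we treat by the method of Aizenman and Grimmett \cite{AG}. Diminishments
were also used for fractal percolation in \cite{BC}.

Consider a coloring of $B_m$ in which some of the sites not on the boundary of
$B_m$ carry a \emph{mark}. A black site is \emph{narrow} if its left and right
neighbors are both white, or its upper and lower neighbors are both white. It
is \emph{usable} unless it is narrow and marked. Let $E$ be the event that a
path of usable sites crosses $B_m$ from left to right. This event is increasing
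in the black sites and decreasing in the marks. Let $B_m^\circ$ be the set of
sites at distance more than $20$ from the complement of $B_m$.

\begin{lemma}\label{lem surgery}
Suppose that the color of $z\in B_m^\circ$ is pivotal for $E$. By changing
colors and erasing marks in $\Lambda_{10}(z)$ one can make the mark of some
site of $\Lambda_{10}(z)$ pivotal for $E$.
\end{lemma}

\begin{proof}
Make $z$ white and erase the marks in $\Lambda_{10}(z)$ one at a time. If $E$
occurs at some stage, the last mark erased is pivotal. Otherwise $z$ is still
pivotal at the end. Make it black, take a shortest usable crossing $\gamma$,
and make $\Lambda_9(z)\setminus\gamma$ white. This does not affect which sites
outside $\Lambda_9(z)$ are usable. Now each black site of $\Lambda_8(z)$ has
exactly two black neighbors. Every usable crossing visits $z$, and hence all
sites within three steps of $z$ along $\gamma$. If $\gamma$ goes straight at
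one of these sites, that site is narrow and its mark is pivotal.

Otherwise $\gamma$ turns at each of them. The turns alternate because $\gamma$
is shortest. In suitable coordinates, $\gamma$ therefore runs through
\[
(0,-1),\ (0,0),\ (1,0),\ z=(1,1),\ (2,1),\ (2,2),\ (3,2),
\]
and $(1,-1)$, $(2,0)$, $(3,1)$ are white. Let $G$ be the set of usable sites
other than $(1,0)$, $z$, $(2,1)$. It contains no crossing, and it connects
$(0,0)$ and $(2,2)$ to the two opposite sides that are to be joined.

If $(3,0)$ is black, its two black neighbors must be $(4,0)$ and $(3,-1)$. So
the black sites among $(3,0)$ and $(2,-1)$, if any, lie in a single component
of $G$. This component misses one of the two sides. By symmetry we may assume
that it misses the side to which $(2,2)$ is connected. Make $z$ white and
$(2,0)$ black. Then $E$ occurs and every usable crossing visits $(2,1)$. This
site is narrow, so its mark is pivotal.
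\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sub}]
Let $p=\min\{s,p_c+ch_N(s)\}$ and $q=h_N(s)/2$, so that $q\leq h_N(p)$. By
Lemma \ref{lem compare} it suffices to show that $\sigma(p,N,2)=0$. Let
$F_m(v,t)$ be the probability of $E$ when, independently, the sites of
$B_m^\circ$ are black with probability $v$, the other sites are black with
probability $p$, and marks are present with probability $t$.

We claim that $\sigma(p,N,2)\leq F_m(p,q)$ for $m=N^n$. Almost surely no corner
of a square belongs to $D_p$. So if $D_p$ crosses, there is a nearest-neighbor
crossing by black level-$(n+1)$ squares with black parents. Identify the
level-$n$ squares with $B_m$ and condition on their colors. For each narrow
square fix a pair of opposite white neighbors. Its children contain a white
path between these neighbors with probability $h_N(p)$, independently for
different squares. When this happens, the crossing must leave the square
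through the side by which it entered. Deleting such visits from the sequence of
parents leaves a crossing of $B_m$, and the claim follows.

Let $v\in[p_c/2,(1+p_c)/2]$ and $t\leq1/2$. The modification in Lemma
\ref{lem surgery} has a bounded number of preimages. It reduces the probability
of a configuration by at most a constant factor, since it adds no marks.
Russo's formula gives $\partial_vF_m\leq-C_0\partial_tF_m$, with $C_0\geq1/p_c$
independent of $m$. Thus $F_m(p-(q-t)/C_0,t)$ is non-increasing in
$t\in[0,q]$, and
\[
\sigma(p,N,2)\leq F_m(p,q)\leq F_m(p-q/C_0,0).
\]
If $c<1/(2C_0)$, then $p-q/C_0<p_c$. The right-hand side then tends to $0$ as
$m\to\infty$, by exponential decay in subcritical site percolation.
\end{proof}

\subsection{Proof of Theorem \ref{thm super}}\label{sec super}

Squares of a given level that do not touch are at least one side length apart.
Hence the finer levels matter only where they remove a curve of that diameter.
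Such places form a sparse, finitely dependent field. The next lemma, proved by
the argument of Liggett, Schonmann and Stacey \cite{LSS}, absorbs this field at
a cost linear in its density.

\begin{lemma}\label{lem lss}
There are $c_1,C_1>0$ with the following property. Let $(X_x)_{x\in\IZ^2}$ be
$\{0,1\}$-valued, with $\IP(X_x=1)\leq q\leq c_1$ and $X_x$ independent of
$(X_y)_{\|y-x\|>4}$ for each $x$. Let $Z$ be an independent Bernoulli field of
density $p\in[p_c,(1+p_c)/2]$. Then $Y_x:=Z_x(1-X_x)$ dominates a Bernoulli
field of density $p-C_1q$.
\end{lemma}

\begin{proof}
Put $\kappa=\min\{p_c,(1-p_c)/2\}$, $C_1=2\kappa^{-80}$ and $c_1=1/(160C_1)$.
We show by induction on the size of a finite set $F\not\ni x$ that
$\IP(X_x=1\mid Y_F=y_F)\leq C_1q$. Let $F'=F\cap\Lambda_4(x)$ and
$F''=F\setminus F'$. If $F'$ is empty, the claim is clear. Otherwise, note that
$Y_{F'}=y_{F'}$ as soon as $Z_{F'}=y_{F'}$ and $X$ vanishes on $F'$. The
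induction hypothesis for $F''$ gives
\[
\IP(X_x=1\mid Y_F=y_F)\leq\frac{q}{\IP(Y_{F'}=y_{F'}\mid Y_{F''}=y_{F''})}
\leq\frac{q}{\kappa^{80}(1-80C_1q)}\leq C_1q.
\]
So $\IP(Y_x=1\mid Y_F)\geq p-C_1q$, and sequential coupling ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm super}]
Put $q=g_N(s)+25N^{-4}$, $p=s+C_1q$ and $k=\lceil(p+\eta_N)N^2\rceil$. For
small $c$ and large $N$, Lemma \ref{lem lss} applies to these $p$ and $q$.

Run independent copies of the construction of Section \ref{sec pre} in all unit
squares of the plane. Let $\RR_n$ be the union of the closed white squares of
levels $1,\ldots,n$ and the closed crowded squares of levels $0,\ldots,n-1$. A
unit square is \emph{$n$-cracked} if it meets a curve in $\RR_n$ of diameter at
least $1$. The curve can be taken of diameter exactly $1$, so this event is
determined inside the surrounding $5\times5$ block of unit squares. Let $q_n$
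be its probability. We have $q_0=0$, and we show that $q_n\leq q$ implies
$q_{n+1}\leq q$.

Suppose that $[0,1]^2$ is $(n+1)$-cracked and that none of the $25$ squares of
its block is crowded. After magnification by $N$, we obtain a curve $\zeta$ of
diameter $N$ that meets $[0,N]^2$ and lies in $W\cup\RR_n'$. Here $W$ is the
union of the white unit squares of a $P_p$-coloring, and $\RR'_n$ is an
independent copy of $\RR_n$. Let $W^+$ be the union of those unit squares that
meet $\zeta$ and are white or cracked by $\RR_n'$.

The closure of any arc of $\zeta$ outside $W^+$ lies in $\RR'_n$. Its diameter
is less than $1$, since otherwise the squares it meets would be cracked.
Distinct components of $W^+$ would be at distance at least $1$. Hence $W^+$ is
connected, and each point of $\zeta$ is at distance less than $1$ from it. So
$\Lambda_{3N}$ contains a $*$-path of white or cracked sites of diameter at
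least $N-2$. By \eqref{crowded} and Lemma \ref{lem lss},
\[
q_{n+1}\leq25N^{-4}+g_N(p-C_1q)=q.
\]

If $[0,1]^2$ is not $n$-cracked, its unsafe level-$n$ squares contain no
$*$-path from top to bottom. By planar duality the safe ones cross from left to
right. By \eqref{safe}, both models cross with probability at least $1-q>0$.
Therefore $\rho_N\leq k/N^2\leq s+C_1g_N(s)+2\eta_N$ for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm plane}}\label{sec deduce}

It remains to express $g_N$ and $h_N$ in terms of $\xi$. Let $\pi_4(v,r)$ be
the four-arm probability, that is, the $P_v$-probability that two distinct
white clusters of $\Lambda_r\setminus\{0\}$ join $\partial\Lambda_1$ to
$\partial\Lambda_r$. We use the following facts from Kesten's near-critical
theory \cite{Kes}, in which $\xi$ is comparable to the length defined by
crossing probabilities. See also \cite{Nol}, and \cite[Section 3]{BN} for the
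lower bound in (P3). They hold for all $p>p_c$ close enough to $p_c$, with
$L:=\lceil\xi(p)\rceil$.
\begin{itemize}
\item[(P1)] For each integer $K\geq1$ there is $c_K>0$ such that, for
$r\leq KL$, a $Kr\times r$ rectangle has a white crossing in the long direction
with $P_p$-probability at least $c_K$.
\item[(P2)] $L^2\pi_4(v,L)\leq C/(p-p_c)$ for all $v\in[p_c,p]$.
\item[(P3)] $(p-p_c)^{-1-c}\leq\xi(p)\leq(p-p_c)^{-C}$.
\end{itemize}

\begin{lemma}\label{lem xi}
For $p>p_c$ close enough to $p_c$, the following hold.
\begin{itemize}
\item[(i)] If $n\geq100L$, then $h_n(p)\geq(n/L)^{-C}e^{-n/\xi(p)}$ and
$g_n(p)\leq(n/L)^Ce^{-n/\xi(p)}$.
\item[(ii)] If $0<\lambda\leq c$ and $s=p-\lambda(p-p_c)$, then
$\xi(p)\leq\xi(s)\leq(1+C\lambda^{1/3})\xi(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $v\in(p_c,p]$, keeping $L=\lceil\xi(p)\rceil$. By (P1) and the FKG
inequality, a white circuit surrounds $\Lambda_L$ in
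$\Lambda_{2L}\setminus\Lambda_L$ with $P_v$-probability at least $c$. For
$r\geq5L$, let $a_r$ be the $P_v$-probability of a white path from $\Lambda_L$
to $\partial\Lambda_r$. We first prove that
\begin{equation}\label{ar}
c(L/r)e^{-r/\xi(v)}\leq a_r\leq C(r/L)e^{-r/\xi(v)}.
\end{equation}
Cover $\partial\Lambda_r$ by at most $Cr/L$ boxes $\Lambda_{L-1}(z)$ with
$z\in\partial\Lambda_r$. Cut a self-avoiding white path from $0$ when it
reaches $\partial\Lambda_r$, recenter at the corresponding $z$, and repeat. By
the BK inequality, there is a white path from $0$ to $\partial\Lambda_{jr+1}$
with probability at most $(Cra_r/L)^j$. Letting $j\to\infty$ gives the lower
bound.

By symmetry there is $y$ with $|y|\leq r$ such that a white path in $\Lambda_r$
joins $\Lambda_L$ to $\Lambda_L((r,y))$ with probability at least $cLa_r/r$.
Put $z_i=(ir,0)$ for even $i$ and $z_i=(ir,y)$ for odd $i$. Join consecutive
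boxes $\Lambda_L(z_i)$ by translated and reflected copies of this event, and
surround each box by a circuit. By the FKG inequality, with probability at
least
\begin{equation}\label{chain}
c(cLa_r/r)^j
\end{equation}
we get a white path from $\Lambda_L$ to $\Lambda_L(z_j)$ in the strip
$\{|x_2|\leq2r\}$. Letting $j\to\infty$ completes the proof of \eqref{ar}.

(i) Take $v=p$. The bound on $h_n$ follows from \eqref{ar} and \eqref{chain}
with $j=5$ and $r=\lceil n/5\rceil+L$. Covering $\Lambda_{3n}$ by translates of
$\Lambda_L$ gives $g_n\leq C(n/L)^2a_{n-2-L}$, and we use \eqref{ar} again.

(ii) Let $r=L\lceil\lambda^{-1/2}\rceil$. On the torus of side $6r$, let $E$ be
the event that there is a non-contractible white circuit, and let $t(v)$ be its
probability. The construction behind \eqref{chain}, with $j=6$, produces such a
circuit. Conversely, such a circuit visits one of $C(r/L)^2$ boxes
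$\Lambda_{L-1}(z)$ and leaves $\Lambda_{3r-1}(z)$. By the BK inequality,
$t(v)\leq C(r/L)^2a_{3r-1}^2$. Thus
\begin{equation}\label{torus}
|\log t(v)+6r/\xi(v)|\leq C\log(1/\lambda).
\end{equation}
If $x$ is pivotal for $E$, then the four-arm event occurs in $\Lambda_L(x)$. So
does the independent event $E'$ that $E$ holds once $\Lambda_L(x)$ is made
white. Now $E'$ and a white circuit in $\Lambda_{2L}(x)\setminus\Lambda_L(x)$
around $x$ together imply $E$, so $E'$ has probability at most $Ct(v)$ by the
FKG inequality. Russo's formula and (P2) give
\[
|(\log t)'(v)|\leq Cr^2\pi_4(v,L)\leq\frac{C}{\lambda(p-p_c)}.
\]
Integrating over $[s,p]$ and using \eqref{torus}, we find
$r/\xi(p)-r/\xi(s)\leq C\log(1/\lambda)$. Since
$r/\xi(p)\geq\lambda^{-1/2}$ and $\xi$ is non-increasing, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm plane}]
Write $\Delta=\rho_N-p_c$, which tends to $0$ by \eqref{limit}. By (P3) there
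is $b\in(0,1)$ such that $s=p_c+N^{b-1}$ satisfies $\xi(s)\geq N$ for large
$N$. Then $h_N(s)\geq c$ by (P1), and Theorem \ref{thm sub} gives
$\Delta\geq N^{b-1}/2$.

Put $\lambda=(\log N)^{-3}$ and $s_\pm=\rho_N\pm\lambda\Delta$. Since
$\eta_N=o(\lambda\Delta)$, Theorem \ref{thm sub} at $s_+$ and Theorem
\ref{thm super} at $s_-$ force
\[
h_N(s_+)\leq C\Delta,\qquad g_N(s_-)\geq c\lambda\Delta.
\]
Let $K=N/\xi(\rho_N)$ and $K_\pm=N/\xi(s_\pm)$. By Lemma \ref{lem xi}(ii),
$K_\pm=K(1+O(1/\log N))$. As $h_N(s_+)\to0$, (P1) shows that $K_+\to\infty$.
So Lemma \ref{lem xi}(i) applies at both $s_+$ and $s_-$, and
\[
K_++C\log K_+\geq\log\frac1\Delta,\qquad
K_--C\log K_-\leq\log\frac1\Delta+C\log\log N.
\]
The second inequality gives $K=O(\log N)$, and the two together give
$K=\log(1/\Delta)+O(\log\log N)$. Finally,
$\Delta^{-C}\geq\xi(\rho_N)\geq cN/\log N$ by (P3), so
$\log(1/\Delta)\asymp\log N$.
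\end{proof}

\section{Proofs of the higher-dimensional results}\label{sec space}

From now on $d\geq3$, paths are paths of $\IL^d$, and $\con$ denotes connection
by a black path. We start with a site version of Feng's inequality
\cite[Theorem 2]{Feng}. According to \cite{Feng}, a related comparison with
fixed paths appears in a preprint of Demin.

\begin{proposition}\label{prop path}
There is $a=a(d)\in(0,1)$ with the following property. Color the sites of a
finite subgraph of $\IL^d$ independently, with arbitrary positive probabilities
of being black. Let $o$ be a site and let $A,T$ be sets of sites. If
$P(o\ncon T\mid\gamma\text{ is black})\leq\delta$ for every path $\gamma$ from
$o$ to $A$, then
\[
P(o\con A,\ o\ncon T)\leq\delta^a.
\]
\end{proposition}

From it we derive a bound on connections in thin rectangles, where a rectangle
is a product of $d$ intervals of $\IZ$.

\begin{proposition}\label{prop rect}
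Let $p=p_c(d)+\epsilon\in(p_c(d),1)$ and $N\geq2d$. There is an integer
$m\leq(\epsilon^{-1}\log N)^C$ such that, for every rectangle $\Pi$ with side
lengths between $m$ and $N$ and all $x,y\in\Pi$,
\[
P_p(x\con y\text{ in }\Pi)\geq\exp(-C\log^2m).
\]
\end{proposition}

These are proved in Sections \ref{sec path} and \ref{sec rect}. We return to
the fractal models in Section \ref{sec final}.

\subsection{Proof of Proposition \ref{prop path}}\label{sec path}

The proof follows that of \cite{Feng}: one selects a random black path and
shows that, given this path, the rest of the configuration has an explicit
tilted law. The difference is that bonds are replaced by hyperedges, a device
used for site percolation in \cite{Ope}.

Consider a finite set of nodes and a finite family of subsets, the
\emph{hyperedges}, each of size at most $r$. Hyperedges are open independently
with arbitrary probabilities, and an open hyperedge connects all of its nodes.
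For node sets $S,A$, let $b$ be the number of clusters that meet $S$ but not
$A$. Let $\hat P$ be the law with density proportional to $2^b$ with respect to
the product law $P$, and let $\hat E$ be its expectation.

\begin{lemma}\label{lem tilt}
For every node set $T$, the event $V=\{S\ncon T\}$ satisfies
$\hat P(V)^t\leq P(V)$, where $t=2^{r+1}+1$.
\end{lemma}

\begin{proof}
Replacing $A$ by $A\cup T$ leaves $b$ unchanged on $V$ and does not increase it
elsewhere. This can only increase $\hat P(V)$, so we assume $T\subset A$. For a
node set $e$, let $\kappa$ be the number of clusters that meet $e$ and $S$ but
not $A$. We first show that
\begin{equation}\label{bhk}
\hat E[(1-2^{-\kappa})1_V]\geq\hat E[1-2^{-\kappa}]\,\hat P(V).
\end{equation}

Add two nodes $v,v'$, and join each of them to each node of $S$ by an edge that
is open with probability $z\in(0,1)$. Put $X=A\cup\{v'\}$, condition on
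$v\ncon X$, and let $U$ be the cluster of $v$. Increasing functions of $U$ are
then positively correlated, by the following argument from \cite{BHK}. Given
$U$, sample afresh the set $U'$ of nodes connected to $X$ by hyperedges
disjoint from $U$. Then sample afresh the cluster of $v$, using hyperedges
disjoint from $U'$. This Markov chain preserves the conditional law of $U$, and
it converges to that law because it can always jump to $\{v\}$. Started from
$\{v\}$, its state at any time is decreasing in the samples of the first kind
and increasing in those of the second kind. So the FKG inequality applies.

We continue to define $V$ by the original hyperedges. Given $U$, its
probability is that of $S\ncon T$ when only hyperedges disjoint from $U$ are
used, and this increases with $U$. Hence $V$ and $\{U\cap e\neq\emptyset\}$ are
positively correlated given $v\ncon X$.

For an original cluster with $j$ nodes in $S$, put $y=(1-z)^j$. Its new edges
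respect the conditioning with probability $y$ if it meets $A$, and with
probability $y(2-y)$ otherwise. In the second case it is attached to $v$ with
conditional probability $(1-y)/(2-y)$, independently of the other clusters. The
product of all the $y$'s is constant. So as $z\to1$, the conditional law of the
original configuration tends to $\hat P$, and the probability of
$U\cap e\neq\emptyset$ given that configuration tends to $1-2^{-\kappa}$. This
proves \eqref{bhk}.

We now use induction on the number of hyperedges. If none of them meets $T$,
then $V$ is deterministic. Otherwise let $e$ be one that does, and let $M(x)$
be the value of $\hat P(V)$ when $e$ is open with probability $x$. In the
hypergraph without $e$, put
\[
\mu=\hat P(V),\qquad u=\hat P(V,\ e\con S),\qquad
\beta=\hat E[1-2^{-\kappa}].
\]
Opening $e$ lowers $b$ by $\kappa$, so $M(x)=(\mu-xu)/(1-x\beta)$. By
\eqref{bhk} and $\kappa\leq r$ we have $\beta\mu\leq(1-2^{-r})u$, whence
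$u-\beta\mu\geq2^{-r}\beta\mu$. Therefore
\[
(M^t)''=tM^{t-2}\,\frac{u-\beta\mu}{(1-x\beta)^4}\,
\big[(t-1)(u-\beta\mu)-2\beta(\mu-xu)\big]\geq0.
\]
Since $P(V)$ is affine in $x$, it suffices to check $x=0$ and $x=1$. The first
case amounts to deleting $e$. The second amounts to deleting $e$ and adding its
nodes to $T$ and $A$. Both are covered by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop path}]
We may assume that $\delta\leq1$ and $o\notin A\cup T$, the other cases being
immediate. Replace each site $x$ by a path $\tau_x$ consisting of an end node
$x^*$ and one node $(x,y)$ for each neighbor $y$. The edges of $\tau_x$ are open
exactly when $x$ is black. Join $(x,y)$ to $(y,x)$ by an edge that is always
open. All degrees are now at most three, and starred nodes have degree at most
one. For $x\neq y$, the events $x\con y$ and $x^*\con y^*$ coincide.

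On $\{o\con A\}$, grow a self-avoiding open path $\Gamma$ from $o^*$ to $A^*$
by choosing each step uniformly among those after which the path can still be
completed. Fix a candidate $\gamma=(x_0,\ldots,x_l)$, with node set $S$. Remove
its edges, and let $b$ count the remaining open clusters that meet $S$ but not
$A^*$. Each $x_i$ has at most one remaining edge. So when $\gamma$ is open and
$i<l$, there are two choices at $x_i$ if its remaining cluster contains a later
node of $\gamma$ or a node of $A^*$, and one choice otherwise. The latter
happens once for each cluster counted by $b$. Given the coloring, $\Gamma$ thus
equals an open $\gamma$ with probability $2^{b-l}$.

Given that $\gamma$ is open, the remaining edges form a hyperedge percolation
with $r=3^d$. Indeed, each $\tau_x$ with no edge in $\gamma$ acts as one
hyperedge, and all other edges are surely open. Given $\Gamma=\gamma$, this
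percolation has law $\hat P$, and $o\ncon T$ is the event $V=\{S\ncon T^*\}$.
The sites that $\gamma$ forces to be black contain a path from $o$ to $A$, so
the untilted probability of $V$ is at most $\delta$. By Lemma \ref{lem tilt},
$P(o\ncon T\mid\Gamma=\gamma)\leq\delta^{1/t}$. Summing over $\gamma$ proves
the proposition with $a=1/t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop rect}}\label{sec rect}

We first find a scale, polynomial in $1/\epsilon$, at which any fixed path is
likely to be continued in a prescribed direction. Proposition \ref{prop path}
transfers this property from fixed paths to clusters. A renormalization then
makes the error small enough to follow corridors of length $N$.

Write $P=P_p$, and write $P^S$ for this measure conditioned on $S$ being black.
Let $\pi(r)=P(0\con\partial\Lambda_r)$. The mean-field lower bound on the
percolation probability \cite{AB} gives
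\begin{equation}\label{mf}
\pi(r)\geq c\epsilon\qquad\text{for all }r\geq0.
\end{equation}
A \emph{chamber} is an image of the cone $\{x_1\geq\cdots\geq x_d\geq0\}$ under
one of the $g:=2^dd!$ symmetries of the cube. The next lemma is a quantitative,
off-critical counterpart of \cite[Section 3]{Feng}.

\begin{lemma}\label{lem steer}
For every $\delta>0$ there are $C_\delta$, independent of $\epsilon$, and an
integer $R\in[4d,(C_\delta/\epsilon)^{C_\delta}]$ with the following property.
Let $S$ be a connected set of diameter at least $s:=\lfloor R/(4d)\rfloor$, and
let $F_x$, $x\in S$, be chambers. Then with probability at least $1-\delta$,
some $x\in S$ is connected in $\Lambda_R(x)$ to $x+(F_x\cap\partial\Lambda_R)$.
\end{lemma}

\begin{proof}
Take $\alpha\in(0,1/2)$ small and $H>8d$ large. Let $R$ be the least integer
with $(R+1)^\alpha\pi(R)\geq H$. By \eqref{mf},
$H-1\leq R\leq(H/(c\epsilon))^{1/\alpha}$. By minimality,
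\[
\pi(r)\leq\pi(R)\Big(\frac{R+1}{r+1}\Big)^\alpha\qquad\text{for }0\leq r\leq R.
\]
Choose $x_1,\ldots,x_s\in S$ with $\|x_i-x_j\|\geq|i-j|$. Put
$A_i=\{x_i\con\partial\Lambda_R(x_i)\}$ and $W=\sum_i1_{A_i}/(s\pi(R))$. If
$|i-j|=l\geq1$, then $P(A_i\cap A_j)\leq\pi(\lfloor(l-1)/2\rfloor)^2$. Since
$R+1\leq8ds$,
\[
\Var W\leq\frac1{s\pi(R)}+\frac2s\sum_{l=1}^s
\Big[\Big(\frac{16ds}l\Big)^{2\alpha}-1\Big]
\leq\frac{8d}H+2\Big[\frac{(16d)^{2\alpha}}{1-2\alpha}-1\Big].
\]
We can thus choose $\alpha$ and $H$, depending only on $d$ and $\delta$, so
that $g\sqrt{\Var W}\leq\delta^g$.

Let $V$ be the decreasing event that no $x_i$ has the required connection. Fix
$i$, and let $V_1,\ldots,V_g$ be the images of $V$ under the symmetries that
fix $x_i$. Their intersection $V'$ is disjoint from $A_i$. The function
$\sum_j1_{V_j}-1_{V'}=\min\{\sum_j1_{V_j},g-1\}$ is decreasing. Using symmetry
and the FKG inequality twice, we get
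\[
g\Cov(1_V,1_{A_i})\leq\Cov(1_{V'},1_{A_i})=-P(V')\pi(R)\leq-P(V)^g\pi(R).
\]
Averaging over $i$ gives $P(V)^g\leq-g\Cov(1_V,W)\leq\delta^g$.
\end{proof}

Put $K=3d$ and define
\[
f(n):=\max_\gamma P^\gamma(\gamma\ncon\Lambda_n(ne_1)\text{ in }\Lambda_{Kn}),
\]
where $\gamma$ ranges over the paths in $\Lambda_{2n}$ from $\Lambda_n$ to
$\partial\Lambda_{2n}$. Let $z_0,\ldots,z_l$ be a nearest-neighbor path in the
grid $n\IZ^d$, and call $U=\bigcup_i\Lambda_{Kn}(z_i)$ its \emph{corridor}. If
$S$ is a finite connected set of diameter greater than $4n$ that meets
$\Lambda_n(z_0)$, then
\begin{equation}\label{corridor}
P^S(S\ncon\Lambda_n(z_l)\text{ in }S\cup U)\leq lf(n)^a.
\end{equation}
To see this, fix $o\in S$ and work in $S\cup U$. The union of $S$ with any path
from $o$ to $\Lambda_n(z_i)$ contains a path from $\Lambda_n(z_i)$ to
$\partial\Lambda_{2n}(z_i)$. By Proposition \ref{prop path}, $o$ is connected
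to $\Lambda_n(z_i)$ but not to $\Lambda_n(z_{i+1})$ with $P^S$-probability at
most $f(n)^a$. Summing over $i$ gives \eqref{corridor}.

\begin{lemma}\label{lem renorm}
There are integers $M=M(d)\geq2$ and $n_0\leq(C/\epsilon)^C$ such that
$f(M^jn_0)\leq2^{-2^j}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $I=\lceil3/a\rceil$ and $M=3KI$, and take a path $\gamma$ as in the
definition of $f(Mn)$. It meets $\partial\Lambda_{in}$ for each of the $I$
values $i=M,M+3K,\ldots,2M-3K$. Choose a grid point of $\partial\Lambda_{in}$
within distance $n$ of $\gamma$, and join it to $ine_1$ by a grid path in
$\partial\Lambda_{in}$ with at most $CM$ steps. The $I$ corridors are disjoint
subsets of $\Lambda_{KMn}$, and $\Lambda_n(ine_1)\subset\Lambda_{Mn}(Mne_1)$.
By \eqref{corridor} and independence,
\[
f(Mn)\leq(CMf(n)^a)^I\leq C_2f(n)^3.
\]
It remains to find $n_0$ with $f(n_0)\leq\min\{1/2,1/C_2\}$.

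Take $R$ and $s$ from Lemma \ref{lem steer}, and put $n=d^2R$ and $z=ne_1$.
Define
\[
T_j=\{y\in\IZ^d:|y-z|\leq n+js\},\qquad0\leq j\leq J:=\lceil\sqrt d\,n/s\rceil.
\]
Then $T_J\supset\Lambda_n$ and $T_0\subset\Lambda_n(z)$, and $J$ is bounded in
terms of $d$ alone. Work in $\Lambda_{Kn}$. Fix $\gamma$ as in the definition
of $f(n)$, a site $o\in\gamma$, and $j\geq1$. If $\gamma'$ is a path from $o$
to some $y\in T_j$, then $\gamma\cup\gamma'$ contains a connected set
$S\subset\Lambda_s(y)$ of diameter at least $s$. We claim that
\begin{equation}\label{step}
P^{\gamma\cup\gamma'}(o\ncon T_{j-1})\leq\delta.
\end{equation}

This is clear if $S$ meets $T_{j-1}$. Otherwise, for $x\in S$ put $u=z-x$, so
that $|u|\geq d^2R$, and let $F_x$ be a chamber containing $u$. Every
$v\in F_x\cap\partial\Lambda_R$ satisfies
$u\cdot v\geq\|u\|R\geq|u|R/\sqrt d$ and $|v|^2\leq dR^2\leq|u|R/\sqrt d$.
Hence
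\[
|u-v|\leq|u|-\frac R{2\sqrt d}\leq(n+js+\sqrt d\,s)-2\sqrt d\,s,
\]
so $x+v\in T_{j-1}$. Also $\Lambda_R(x)\subset\Lambda_{Kn}$. Now \eqref{step}
follows from Lemma \ref{lem steer} and monotonicity.

By Proposition \ref{prop path},
$P^\gamma(o\con T_j,\ o\ncon T_{j-1})\leq\delta^a$ for each $j$. Thus
$f(n)\leq J\delta^a$, and we take $n_0=n$ with $\delta=\delta(d)$ small.
\end{proof}

To reach sites on the boundary of a rectangle we use a variant of
\cite[Lemma 1.1]{KNa}. The reflection step is as in \cite[Lemma 6.1]{Cerf}.

\begin{lemma}\label{lem corner}
Let $Q$ be a cube of odd side $m\geq\max\{7,1/\epsilon\}$. Any two sites of $Q$
are connected in $Q$ with probability at least $\exp(-C\log^2m)$.
\end{lemma}

\begin{proof}
Let $1\leq r\leq m$. By \eqref{mf} and symmetry, some $y$ with $y_1=r$ is
connected to $0$ in $\Lambda_r$ with probability at least $m^{-C}$. Reflection
in $\{x_1=r\}$ and the FKG inequality give
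$P(0\con2re_1\text{ in }\Lambda_{3r})\geq m^{-C}$. A \emph{move} is a unit step
in $Q$, or a jump $\pm2re_i$ from a site $x$ with $\Lambda_{3r}(x)\subset Q$.
By the FKG inequality it suffices to get from any site to the center of $Q$ in
$C\log m$ moves.

After at most $3d$ unit steps, the distance $t$ to the boundary is at least
$3$. With at most $2d$ further moves we bring each coordinate
$2\lfloor t/3\rfloor$ closer to its central value, or onto that value if it is
nearer. We have then reached the center or multiplied $t$ by at least $4/3$.
Repeating this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop rect}]
By Lemma \ref{lem renorm} there is $n$ with
$1/\epsilon\leq n\leq(\epsilon^{-1}\log N)^C$ and $f(n)^a\leq N^{-2}$. Put
$m=4Kn+1$, and choose cubes $Q,Q'\subset\Pi$ of side $m$ containing $x$ and $y$
respectively. If they intersect, Lemma \ref{lem corner} and the FKG inequality
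suffice.

Otherwise, choose $z,z'\in n\IZ^d$ with $\Lambda_{Kn}(z)\subset Q$ and
$\Lambda_{Kn}(z')\subset Q'$. A shortest grid path between them has at most
$dN$ steps, and its corridor lies in $\Pi$. Apply \eqref{corridor} with
$S=\Lambda_{3n}(z)$, and keep the part of the black path after its last visit
to $S$. This gives $P(Q\con Q'\text{ in }\Pi)\geq1/2$. So some $x'\in Q$ and
$y'\in Q'$ are connected in $\Pi$ with probability at least $m^{-2d}/2$.
Connect $x$ to $x'$ and $y$ to $y'$ by Lemma \ref{lem corner}, and apply the
FKG inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm space}}\label{sec final}

We first obtain a quantitative form of \cite[Lemma 2]{FG}, by the usual slicing
argument (see \cite[Section 7.4]{Gri}). We then insert it in the recursion of
\cite{FG}, which is also used in \cite{BBCJM}. An \emph{edge} of $B_N$ is a set
of $N$ sites obtained by fixing $d-1$ coordinates, each at $1$ or $N$.

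\begin{lemma}\label{lem edges}
There is $c_*>0$ such that the following holds for large $N$, with
$\epsilon=\exp(-c_*\sqrt{\log N})$ and a positive integer $u=u(N)$. Take at
most $3^d$ sets, each consisting of $u$ sites of some edge of $B_N$. With
$P_{p_c(d)+\epsilon}$-probability at least $1-1/N$, a single black cluster of
$B_N$ meets all these sets and has at least $u$ sites on every edge.
\end{lemma}

\begin{proof}
Take $m$ from Proposition \ref{prop rect}, and let $w$ be the lower bound given
there. If $c_*$ is small and $N$ is large, then $m\leq N^{1/20}$ and
$w\geq N^{-1/20}$. Put $J=\lceil N^{1/10}\rceil$, $\ell=Jm$ and $u=(2\ell+1)J$.
Then $u^2\leq N$ and $(1-w)^J\leq\exp(-N^{1/20})$. We shall exclude at most
$N^C$ events, each of probability at most $(1-w)^J$.

Fix a slab $\{x\in B_N:t<x_i\leq t+\ell\}$ and two sites of its bottom layer.
Reveal the slab in $J$ slices of thickness $m$. Whenever both sites are
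connected to the top of the revealed part, the next slice joins them with
conditional probability at least $w$. We may therefore assume that any two
black paths crossing the same such slab belong to the same cluster.

For each $i\geq2$, take $J$ disjoint slices of thickness $m$ orthogonal to a
direction other than $1$ and $i$. We may assume that in one of them two
opposite corners are connected, by a path that necessarily crosses $B_N$ in
directions $1$ and $i$. These paths, for $i=2,\ldots,d$, all lie in one cluster
$\mathcal C$. This cluster crosses $B_N$ in every direction, so it contains
every black path of diameter at least $\ell$.

Finally, any $u$ sites of an edge include $J$ sites $x$ whose boxes
$\Lambda_\ell(x)$ are disjoint. Each of them is connected to distance $\ell$
inside $\Lambda_\ell(x)\cap B_N$ with probability at least $w$, and then
belongs to $\mathcal C$. Apply this to each of the given sets, and to $u$
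disjoint sets of size $u$ in each edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm space}]
The lower bound follows from Lemma \ref{lem compare} and the inequality
$p_c(N,d)\geq p_c(d)$ of \cite[Theorem 2(a)]{FG}. For the remaining assertions,
take $\epsilon$ and $u$ from Lemma \ref{lem edges}, and put
$p=p_c(d)+2\epsilon$ and $k=\lceil(p+\eta_N)N^d\rceil$.

Fix $n$. Examine the cubes of level at most $n$ in depth-first order, each cube
directly after its descendants. The colors of the children of a cube are
revealed when that cube is examined. All cubes of level $n$ are \emph{good}. A
cube $Q$ of smaller level is \emph{good} if it is not crowded and its black
good children contain an $\IL^d$-connected set $\HH(Q)$, chosen by a fixed
rule, such that
\begin{itemize}
\item[(i)] $\HH(Q)$ has at least $u$ cubes along each edge of $Q$;
\item[(ii)] $\HH(Q)$ is adjacent to $\HH(Q')$ for every earlier good cube $Q'$
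of the same level that is adjacent to $Q$.
\end{itemize}

We claim that $Q$ is good with probability at least $1-2/N$, conditionally on
everything revealed before its descendants are examined. We argue by induction
from level $n$ upwards. By the induction hypothesis and sequential coupling,
the black good children of $Q$ dominate a Bernoulli field of density
$p(1-2/N)\geq p_c(d)+\epsilon$. Each of the at most $3^d$ cubes $Q'$ in (ii)
shares an edge with $Q$. By (i) for $Q'$, there are $u$ children of $Q$ along
this edge that are adjacent to $\HH(Q')$, and they are determined by the
conditioning. By Lemma \ref{lem edges} and \eqref{crowded}, $Q$ fails to be
good with probability at most $1/N+N^{-2d}$. This proves the claim.

Suppose that the unit cube is good. Put $\HH_0=\{[0,1]^d\}$ and
$\HH_{j+1}=\bigcup_{Q\in\HH_j}\HH(Q)$. By (i), (ii) and induction, each $\HH_j$
with $j\leq n$ is a connected set of safe good cubes that meets both
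$\{x_1=0\}$ and $\{x_1=1\}$. By \eqref{safe}, both $\sigma(p,N,d)$ and
$\theta(k,N,d)$ are at least $1-2/N$. Since $p\leq k/N^d\leq p_c(d)+3\epsilon$
for large $N$, monotonicity in $p$ and $k$ gives the theorem with $c=c_*/2$.
\end{proof}

\end{document}
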